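\documentclass[11pt,a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfp}{\operatorname{sfp}}
\newcommand{\sqrtp}{\operatorname{sqrt}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nullity}{\operatorname{nullity}}
\newcommand{\adj}{\operatorname{adj}}

\title{A short proof of the square-root criterion for generalized spectral characterizations of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several arithmetic conditions on the walk matrix force a graph to be determined by its generalized spectrum. One of them, stated in terms of the square root of the polynomial $\Phi_p(G;x)\in\F_p[x]$, was conjectured by Wang, Wang and Zhu (European J. Combin., 2023) and proved by Wang, Tang and Wang (arXiv, 2026). We give a short, self-contained proof of this criterion, including the part concerning the prime $2$. The main observation is that, by the Sherman--Morrison formula, $\Phi_p(G;x)$ divides the square of every row sum of $\adj(xI-A)$, where $A$ is the adjacency matrix. The criterion then follows by comparing the indices of two groups of integer polynomials.
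\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple graph of order $n$ and $A$ is its adjacency matrix. We write $e$ for the all-ones vector, $J=ee^\top$, and $\chi(M;x)=\det(xI-M)$. A graph $H$ is \emph{generalized cospectral} with $G$ if the two graphs are cospectral and so are their complements. If every such $H$ is isomorphic to $G$, one says that $G$ is \emph{determined by its generalized spectrum} (DGS).

Since the work of Wang and Xu \cite{WX}, this property has been studied through the \emph{walk matrix}
\begin{equation*}
W=[e,Ae,\ldots,A^{n-1}e].
\end{equation*}
The best-known result in this direction is due to Wang. (We do not count $0$ as square-free.)

\begin{theorem}[\cite{W13,W17}]\label{wang}
A graph of order $n$ is DGS whenever $2^{-\lfloor n/2\rfloor}\det W$ is an odd square-free integer.
\end{theorem}

Qiu et al.~\cite{QWWZ} simplified the proof of Theorem \ref{wang}, and Wang, Wang and Zhu \cite{WWZ} extended the theorem with the help of the following polynomial.

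\begin{definition}[\cite{WWZ}]
For a prime $p$, let $\Phi_p(G;x)$ be the monic greatest common divisor of $\chi(A;x)$ and $\chi(A+J;x)$ in $\F_p[x]$.
\end{definition}

\begin{remark}\label{inv}
The generalized spectrum determines $\chi(A;x)$ and $\chi(A-J;x)=(-1)^n\chi(J-I-A;-x-1)$. As $J$ has rank one, $\chi(A+tJ;x)$ has degree at most one in $t$. So the generalized spectrum also determines $\chi(A+J;x)$, and with it every $\Phi_p(G;x)$.
\end{remark}

If $f=\prod_i f_i^{m_i}$ with distinct monic irreducible $f_i\in\F_p[x]$, put
\begin{equation*}
\sfp f=\prod_i f_i\quad\text{and}\quad \sqrtp f=\prod_i f_i^{\lceil m_i/2\rceil}.
\end{equation*}
Let $\diag(d_1,\ldots,d_n)$, with $d_1\mid\cdots\mid d_n$, be the Smith normal form of $W$, and let $\nullity_pW$ be the nullity of $W$ over $\F_p$. It was shown in \cite{WWZ} that $G$ is DGS if $d_n$ is square-free and $\deg\sfp\Phi_p(G;x)=\nullity_pW$ for all odd primes $p\mid d_n$. The following stronger statement was conjectured there, and was recently proved by Wang, Tang and Wang.

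\begin{theorem}[\cite{WTW}]\label{main}
Assume that the last invariant factor $d_n$ of the walk matrix of $G$ is square-free, and that
\begin{equation}\label{hyp}
\deg\sqrtp\Phi_p(G;x)=\nullity_pW
\end{equation}
for every odd prime $p$ dividing $d_n$. Then $G$ is DGS.
\end{theorem}

The proof in \cite{WTW} uses the walk generating function to factor $\Phi_p(G;x)$ into the characteristic polynomials of $A$ on the left null space of $W$ and on its radical. The factorization yields a polynomial $f$ with $f(A)e\equiv0\pmod p$. This polynomial defines a reduced walk matrix, whose Smith normal form bounds the denominators of a rational orthogonal matrix. That these denominators are odd is quoted from \cite[Corollary 1]{WWZ}.

The purpose of this paper is to prove Theorem \ref{main} without these steps. We work with the single polynomial vector $u=\adj(xI-A)e$, which satisfies
\begin{equation}\label{key}
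uu^\top=\chi(A;x)\adj(xI-A-J)-\chi(A+J;x)\adj(xI-A).
\end{equation}
The diagonal of Eq.~\eqref{key} shows that $\sqrtp\Phi_p(G;x)$ divides every entry of $u$ modulo $p$. Under the hypotheses of Theorem \ref{main}, an index count shows that the entries of $u$ generate \emph{all} integer polynomials of degree less than $n$ with these divisibility properties. Hence the corresponding vector of a generalized cospectral graph is $Ru$ for an integer matrix $R$, and $R$ turns out to be the required isomorphism.

Some of the ingredients have earlier sources. Eq.~\eqref{key} is the Sherman--Morrison formula \cite{SM} with its denominators cleared. The plan of finding a divisibility common to all generalized cospectral graphs, and comparing it with $\det W$, comes from \cite{QWWZ,WWZ,WTW}. The group generated by the entries of $u$ is analogous to the ideal that Taussky \cite{Tau} attaches to an integer matrix. A related use of lattices of equal index appears in the recent work of Xiang \cite{Xiang}, who studies generalized cospectral graphs through the local components of the finite ring $\Z[x]/(\chi(A;x),e^\top u)$ and recovers Theorem \ref{wang} in this way. Our argument needs no dual lattices or local rings, and relies on no result of these papers.

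In Section \ref{sec:div} we prove Eq.~\eqref{key} and the resulting divisibility. Section \ref{sec:two} contains two short estimates for the prime $2$, and Section \ref{sec:proof} finishes the proof of Theorem \ref{main}.

\section{A divisibility property of $\Phi_p(G;x)$}\label{sec:div}

For the rest of the paper we abbreviate
\begin{equation*}
a=\chi(A;x),\qquad b=\chi(A+J;x),\qquad c=a-b,\qquad s_p=\sqrtp\Phi_p(G;x),
\end{equation*}
and write $u=(u_1,\ldots,u_n)^\top=\adj(xI-A)e$. Each $u_i$ lies in the additive group $P_n\cong\Z^n$ of integer polynomials of degree less than $n$.

\begin{lemma}\label{ident}
The vector $u$ satisfies Eq.~\eqref{key}, as well as
\begin{equation}\label{basic}
(xI-A)u=ae\quad\text{and}\quad e^\top u=c.
\end{equation}
\end{lemma}

\begin{proof}
Put $M=xI-A$ and $N=M-J$. By Cramer's rule, the $i$th entry of $(\adj N)e$ is the determinant of $N$ with its $i$th column replaced by $e$. Adding this column to all the others gives the corresponding determinant for $M$, so $(\adj N)e=(\adj M)e=u$. Thus $Mu=ae$ and $Nu=be$, and subtracting gives $e^\top u=c$. Finally, since $M$ is symmetric and $ee^\top=M-N$,
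\begin{equation*}
uu^\top=(\adj N)(M-N)(\adj M)=a\adj N-b\adj M.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}\label{div}
For every prime $p$ and every $i$, the polynomial $s_p$ divides $u_i$ over $\F_p$.
\end{corollary}

\begin{proof}
Over $\F_p$, the polynomial $\Phi_p(G;x)$ divides $a$ and $b$, so it divides $u_i^2$ by Eq.~\eqref{key}. An irreducible factor of multiplicity $m$ in $\Phi_p(G;x)$ therefore divides $u_i$ at least $\lceil m/2\rceil$ times.
\end{proof}

The walk matrix enters through the coefficients of $u$. Write $u=\sum_{j=0}^{n-1}z_jx^{n-1-j}$ with $z_j\in\Z^n$, and let $Z=[z_0,\ldots,z_{n-1}]$. The $i$th row of $Z$ lists the coefficients of $u_i$.

\begin{lemma}\label{coef}
We have $z_0=e$ and $\det Z=\det W$. Consequently, if $W$ is non-singular, then $u_1,\ldots,u_n$ generate a subgroup of index $|\det W|$ in $P_n$.
\end{lemma}

\begin{proof}
Comparing coefficients in $(xI-A)u=ae$ gives $z_0=e$ and $z_j-Az_{j-1}\in\Z e$ for $1\le j<n$. By induction, $z_j$ is $A^je$ plus an integer combination of $e,\ldots,A^{j-1}e$. Hence $Z=WT$ for an upper triangular integer matrix $T$ with unit diagonal.
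\end{proof}

\section{Two estimates for $p=2$}\label{sec:two}

Theorem \ref{main} assumes Eq.~\eqref{hyp} only for odd primes, and this section supplies what is needed at $2$. We write $v_p$ for the $p$-adic valuation. Since $A$ is symmetric with zero diagonal, every vector $z$ with entries in $\F_2[x]$ satisfies
\begin{equation}\label{parity}
z^\top Az=0\quad\text{and}\quad z^\top z=(e^\top z)^2.
\end{equation}
The next two statements are known; see \cite[Section 4]{WTW} and \cite{W21}, respectively. We derive both directly from Eq.~\eqref{parity}.

\begin{lemma}\label{lower}
For every graph of order $n$, we have $\deg s_2\ge\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
Over $\F_2$, Eqs.~\eqref{basic} and \eqref{parity} give
\begin{equation*}
ac=u^\top(xI-A)u=xc^2.
\end{equation*}
So $c=0$ or $a=xc$. In both cases $\Phi_2(G;x)=\gcd(a,c)$ has degree at least $n-1$, and hence $\deg s_2\ge\lceil (n-1)/2\rceil=\lfloor n/2\rfloor$.
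\end{proof}

\begin{lemma}\label{upper}
If $d_n\equiv2\pmod4$, then $v_2(\det W)\le\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
The Smith normal form shows that $d_nW^{-1}$ is an integer matrix. Let $w^\top$ be its last row, so that
\begin{equation}\label{dual}
w^\top A^je=0\quad(0\le j<n-1)\quad\text{and}\quad w^\top A^{n-1}e=d_n.
\end{equation}
Put $Y=[w,Aw,\ldots,A^{n-1}w]$. The matrix $Y^\top W=(w^\top A^{i+j}e)_{0\le i,j<n}$ has $d_n$ along its anti-diagonal and zeros above it. Therefore $\det Y\det W=\pm d_n^{\,n}$, and
\begin{equation*}
v_2(\det Y)+v_2(\det W)=n.
\end{equation*}
Each entry $w^\top A^{i+j}w$ of $Y^\top Y$ equals $z^\top Az$ or $z^\top z$, where $z=A^{\lfloor (i+j)/2\rfloor}w$. By Eq.~\eqref{dual} the number $e^\top z$ is even, so the entry is even by Eq.~\eqref{parity}. Thus $2^n$ divides $(\det Y)^2$. It follows that $v_2(\det Y)\ge n/2$, and so $v_2(\det W)\le n/2$.
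\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We first show how to recognize an isomorphism from the vector $u$. This is a polynomial version of the orthogonal-matrix argument of Johnson and Newman \cite{JN} and Wang and Xu \cite{WX}. The proof uses a standard identity of Christoffel--Darboux type (cf.\ \cite[Chapter 4]{God}).

\begin{lemma}\label{iso}
Suppose that $W$ is non-singular. Let $H$ be generalized cospectral with $G$, let $B$ be its adjacency matrix, and put $\tilde u=\adj(xI-B)e$. If $\tilde u=Ru$ for an integer matrix $R$, then $H$ is isomorphic to $G$.
\end{lemma}

\begin{proof}
By Remark \ref{inv}, the two graphs have the same polynomials $a$ and $c$. With a second indeterminate $y$, Eq.~\eqref{basic} gives
\begin{equation*}
(x-y)\,u(x)^\top u(y)=u(x)^\top\bigl((xI-A)-(yI-A)\bigr)u(y)=a(x)c(y)-a(y)c(x).
\end{equation*}
The same holds for $\tilde u$, so $u(x)^\top(R^\top R-I)u(y)=0$. Comparing coefficients gives $Z^\top(R^\top R-I)Z=0$. As $Z$ is non-singular by Lemma \ref{coef}, we get $R^\top R=I$. The leading coefficients in $\tilde u=Ru$ give $Re=e$. An integer orthogonal matrix is a signed permutation matrix, so $R$, which fixes $e$, is a permutation matrix. Finally, by Eq.~\eqref{basic} for both graphs,
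\begin{equation*}
BRu=x\tilde u-ae=R(xu-ae)=RAu.
\end{equation*}
Hence $BRZ=RAZ$, and $B=RAR^\top$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $d_n$ is square-free, so is every $d_i$. Thus $\det W=\pm d_1\cdots d_n$ is nonzero, it has the same prime factors as $d_n$, and $v_p(\det W)=\nullity_pW$ for every prime $p$. Using Eq.~\eqref{hyp} for odd $p$, and Lemmas \ref{lower} and \ref{upper} for $p=2$, we obtain
\begin{equation}\label{all}
v_p(\det W)\le\deg s_p\quad\text{for every prime }p\mid d_n.
\end{equation}
Consider the following two subgroups of $P_n$:
\begin{align*}
L&=\Z u_1+\cdots+\Z u_n,\\
S&=\{f\in P_n\colon\ s_p\text{ divides }f\text{ over }\F_p\text{ for every prime }p\mid d_n\}.
\end{align*}
Since $\deg s_p\le n$, each reduction map $P_n\to\F_p[x]/(s_p)$ is onto, and its kernel has index $p^{\deg s_p}$. These indices are pairwise coprime, and $S$ is the intersection of the kernels. By Eq.~\eqref{all} and Lemma \ref{coef},
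\begin{equation*}
[P_n:S]=\prod_{p\mid d_n}p^{\deg s_p}\ge|\det W|=[P_n:L].
\end{equation*}
But $L\subseteq S$ by Corollary \ref{div}, and so $L=S$.

Now let $H$ be generalized cospectral with $G$, and define $\tilde u$ as in Lemma \ref{iso}. By Remark \ref{inv}, the graph $H$ has the same polynomials $s_p$ as $G$. Corollary \ref{div}, applied to $H$, shows that every entry of $\tilde u$ lies in $S=L$. In other words, $\tilde u=Ru$ for an integer matrix $R$. By Lemma \ref{iso}, $H$ is isomorphic to $G$.
\end{proof}

\end{document}
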